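\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\D}{\mathcal{D}}

\begin{document}
\title{Monte Carlo Iteration Method for Generalized Ensembles with Exponentially Many Bins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an iteration method for generalized ensembles whose number of Monte Carlo steps is provably independent of the number of histogram bins. It has two ingredients: (1) weights taken from an extreme quantile of a distribution over models of the density of states, and (2) a revision of this distribution which compares interrupted excursions of the Markov chain with draws from the target histogram. No run is assumed to equilibrate. Suppose that the exactly weighted chain tunnels in time $T$ to a bin which can be sampled directly, and that a model of description length $K$ fits the system. Then $O(KT^2)$ steps determine the density of states to any fixed mean accuracy. For an entropy with pair terms in $d$ state variables, the values in all of the exponentially many bins follow from a number of steps polynomial in $d$ and $T$. We prove that the linear dependence on $K$ is optimal, and that the cost can be exponential without the directly sampled bin.
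\end{abstract}

\maketitle

Monte Carlo (MC) sampling at a fixed temperature becomes slow when the important states are separated by free energy barriers. Generalized ensemble (GE) methods, such as multicanonical sampling \cite{berg} and simulated tempering \cite{st}, counter this by weighting a coarse-grained state variable $\phi$. With density of states $\Gamma$ and weights $\omega$, the equilibrium histogram is proportional to $\Gamma(\phi)\omega(\phi)$. A prescribed histogram $p$, flat or otherwise, is therefore produced by the \emph{ideal weights}
\begin{equation}\label{ideal}
\omega^*(\phi)\propto p(\phi)/\Gamma(\phi)~.
\end{equation}
These contain the unknown $\Gamma$, so they have to be found by iteration.

Borg \cite{borg} proposed an iteration with full memory. It sorts each run into locally equilibrated pieces and combines all pieces by maximum likelihood, extending the multihistogram equations \cite{fs}. He demonstrated it on a lattice polymer with about $800$ energy bins, and noted that it also applies to a multidimensional $\phi$. Two difficulties remain. First, the sorting is heuristic, and no bound on the running time is given. Second, every bin is a separate unknown which has to be visited, as it is in the Wang--Landau method \cite{wl}. With $d$ state variables of $N$ values each, there are $n=N^d$ bins.

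The usual response to the second difficulty is to describe $\Gamma$ by a model. This is done in the Bayesian successor of Borg's scheme \cite{bayesge}, in variationally enhanced sampling \cite{ves}, and in its neural and adversarial versions \cite{deep}. We know of no finite-time guarantee for these methods. The convergence theorems for the Wang--Landau, weight histogram and tensor biasing methods are asymptotic \cite{asym}. Explicit rates are known for mean-field idealizations of adaptive biasing under logarithmic Sobolev inequalities \cite{mf}, and finite-sample bounds for umbrella sampling cover the range of $\phi$ by windows \cite{lee}. The optimal bounds for annealing take an equilibrium sampler at every temperature as given \cite{guo}. A model also brings a new danger. A correction made in one bin changes the weights in many others, where it may create barriers or traps.

In this letter we remove both difficulties. We construct a full-memory iteration over an \emph{arbitrary} finite family of models and bound its error after a finite number of steps. The bound involves the description length of the best model and the tunneling time of the ideal ensemble. It involves neither the number of bins, the range of the entropy, nor the relaxation time for any other weights. Several tools are borrowed: regeneration at a directly sampled level \cite{gt}, monotonicity of electrical networks \cite{ds}, multiplicative weights \cite{mw}, optimistic posterior quantiles \cite{ucb}, and the sign tests of minimum distance estimation \cite{yat}. Contrasting the simulation with a target distribution is the idea behind Refs.~\cite{ves,deep}. What is new is a rule for which this contrast can be trusted out of equilibrium. All results are analytical.

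Let the configurations $x$ form a finite set, with masses $m(x)>0$ and bins $\phi(x)$, and let $\Gamma(\phi)$ be the total mass of bin $\phi$. For multicanonical sampling $m$ is constant. For tempering, $x$ includes the temperature or other couplings, and $m$ is the Boltzmann factor. We write $\omega(x)$ for $\omega(\phi(x))$, and $P_\omega$ for the transition matrix. The flux
$$
c_\omega(x,y)=m(x)\omega(x)P_\omega(x,y)~,\qquad x\ne y~,
$$
is required to be symmetric, and to be a nondecreasing function of the two numbers $\omega(x)$ and $\omega(y)$. This holds for the Metropolis rule with any fixed proposals. The associated Dirichlet form is
$$
\D_\omega(f,g)=\tfrac12\sum_{x\neq y}c_\omega(x,y)[f(x)-f(y)][g(x)-g(y)]~.
$$
One bin, $\phi=0$, serves as a reference, and we normalize $\Gamma(0)=1$. The target $p>0$ is a probability distribution which we can evaluate and sample. Put $R=1/p(0)$ and $\omega^*=Rp/\Gamma$. Then $\omega^*(0)=1$, and the ideal ensemble is $\pi=m\omega^*/R$. We make three assumptions.

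\begin{itemize}
\item[(a)] Configurations can be drawn from $m$ restricted to the reference bin. The infinite temperature level in tempering is an example.

\item[(b)] A number $T\ge1$ is known such that, for all $f$ which vanish in the reference bin,
\begin{equation}\label{T}
\sum_x m(x)\omega^*(x)f(x)^2\le T\,\D_{\omega^*}(f,f)~.
\end{equation}

\item[(c)] We have a finite family of models $\Gamma_a>0$, with $\Gamma_a(0)=1$, and a prior on it. For known $A,K\ge1$, some unknown member $\Gamma_*$ has prior probability at least $e^{-K}$ and satisfies $\Gamma/A\le\Gamma_*\le A\Gamma$.
\end{itemize}

The best constant in eq.~(\ref{T}) is the mean time for the ideal chain to reach the reference bin from its quasi-stationary distribution \cite{af}. Any upper bound on the mean time to reach that bin from the worst starting point is therefore admissible, and we call $T$ the tunneling time. We measure the error of an estimate $\hat\Gamma$, and the misfit of the model, by
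$$
\err(\hat\Gamma)=\sum_\phi p(\phi)\min\Big\{1,\Big|\frac{\Gamma(\phi)}{\hat\Gamma(\phi)}-1\Big|\Big\}~,\qquad
\Delta=\sum_\phi p(\phi)\Big|\frac{\Gamma(\phi)}{\Gamma_*(\phi)}-1\Big|~.
$$

The iteration works with quantiles. Given a distribution $\mu$ on the models and $0<q<1$, the $q$-quantile $G(\phi)$ is the smallest number with $\mu\{a:\Gamma_a(\phi)\le G(\phi)\}\ge q$. The \emph{mark} $e(a,\phi)$ of a model is $1$ if $\Gamma_a(\phi)<G(\phi)$ and $0$ if $\Gamma_a(\phi)>G(\phi)$. Tied models receive the common value in $(0,1]$ for which
\begin{equation}\label{mark}
\sum_a\mu(a)e(a,\phi)=q\qquad\text{in every bin.}
\end{equation}
For a tolerance $0<\varepsilon<1$ we set
\begin{gather}
\delta=\frac{\varepsilon}{144T}~,\qquad \lambda=\frac{\varepsilon}{96A^2T\ln(12/\varepsilon)}~,\qquad \gamma=\frac{\varepsilon}{260A^4}~,\qquad \kappa=\frac{\lambda}{1+\lambda}~,\nonumber\\
\frac{\theta}{1-\theta}=2A^2\lambda R~,\qquad I=\Big\lceil\frac K\theta\max\Big\{\frac1\delta,\frac4{\gamma\varepsilon}\Big\}\Big\rceil~,\qquad J=\theta I~.\label{par}
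\end{gather}
The constants are not optimized. Two distributions on the models are kept: $\alpha$ guides the simulation and $\beta$ gives the estimate. Both start as the prior, and iteration $i=1,\ldots,I$ follows these rules:

\begin{itemize}
\item[(1)] Let $G_i$ be the $\delta$-quantile of $\alpha_i$, with marks $e_i$. Let $\hat\Gamma_i$ be the $\frac12$-quantile of $\beta_i$, with marks written as $(1+s_i)/2$. The weights are $\omega_i=ARp/G_i$ for $\phi\ne0$, and $\omega_i(0)=1$. These functions are evaluated only in the bins where they are needed.

\item[(2)] With probability $\theta$, make a \emph{draw} of a bin $\xi$ from $p$, and put
$$
\alpha_{i+1}(a)=\alpha_i(a)\,\frac{1+e_i(a,\xi)}{1+\delta}~,\qquad \beta_{i+1}(a)=\beta_i(a)\,[1+\gamma s_i(a,\xi)]~.
$$

\item[(3)] Otherwise make an \emph{excursion}. Start from a fresh sample of the reference bin and move with $P_{\omega_i}$. A step which ends in the reference bin finishes the iteration, leaving $\alpha$ and $\beta$ unchanged. Any other step, accepted or not, counts as a visit to the resulting configuration. After each visit the excursion is interrupted with probability $\kappa$.

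\item[(4)] If the excursion is interrupted in bin $\xi$, put
$$
\alpha_{i+1}(a)=\alpha_i(a)\,\frac{1-e_i(a,\xi)/2}{1-\delta/2}~,\qquad \beta_{i+1}(a)=\beta_i(a)\,[1-\gamma v_i(\xi)s_i(a,\xi)]~,
$$
where $v_i=2A^2\min\{2,\,G_i/(A\hat\Gamma_i)\}$.
\end{itemize}

By eq.~(\ref{mark}) both distributions stay normalized. The output $\hat\Gamma$ is $\hat\Gamma_i$ for a uniformly random $i$.

The models marked by $e_i$ are those which ask for more weight than is being used. A draw rewards them and an interruption penalizes them. We shall see that the rewards prevail for a correct model, however badly the chain is trapped. Its probability therefore grows until it is seldom marked.

\medskip
\noindent{\bf Theorem 1.} \emph{Under assumptions (a)--(c), the expected number of MC steps and direct samples is}
\begin{equation}\label{cost}
O\!\left(K\,\frac{A^2T}{\varepsilon^2}\Big(T+\frac{A^4}{\varepsilon}\Big)\ln\frac2\varepsilon\right),
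\end{equation}
\emph{with an absolute constant, and}
\begin{equation}\label{acc}
\E\,\err(\hat\Gamma)\le\varepsilon+2\Delta~.
\end{equation}
\emph{Moreover, let $F\ge0$ vanish in the reference bin, let $Z=\sum_xm(x)F(x)>0$, and suppose that $mF/Z\le B\pi$. Then, whatever the misfit $\Delta$,}
\begin{equation}\label{Z}
\hat Z=\frac1{(1-\theta)I}\sum_{i=1}^I\ \sum_{\text{visits }x\text{ in iteration }i}\frac{F(x)}{\omega_i(x)}\qquad\text{\emph{satisfies}}\qquad \E\,|\hat Z/Z-1|\le B\varepsilon~.
\end{equation}
\medskip

The last statement gives partition functions and thermal averages for the ensembles covered by $\pi$. The contribution of the reference bin can be sampled directly.

The proof starts with a single excursion under arbitrary weights $\omega$, with $\omega(0)=1$. Let $t_0$ be the time at which the uninterrupted chain first is in the reference bin, and put $g(x)=\E_x[(1-\kappa)^{t_0}]$. Paths which never arrive contribute zero. Reversing each path by detailed balance, we find for $x$ outside the reference bin that
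\begin{equation}\label{visits}
\E[\text{visits to }x]=m(x)\omega(x)\sum_{t\ge1}(1-\kappa)^{t-1}\Pr\nolimits_x(t_0=t)=(1+\lambda)\,m(x)\omega(x)g(x)~,
\end{equation}
where $(1+\lambda)g(x)\le1$. Thus the mean number of visits can fall short of its equilibrium value $m\omega$, but can never exceed it. This one-sided bound takes the place of equilibrium sorting. The probability of an interruption at $x$ is $\lambda m(x)\omega(x)g(x)$, and we denote the total probability of an interruption by $k$.

Next we bound the shortfall. Let $U=\{\phi:\omega(\phi)<\omega^*(\phi)\}$ be the set of underweighted bins, and put $u=1-g$. Outside the reference bin, conditioning on the first step gives $g=(1-\kappa)P_\omega g$, that is, $u-P_\omega u=\lambda g$. For $0<t\le1$ take $f=\min\{u/t,1\}$. This function vanishes in the reference bin, and it is a nondecreasing function of $u$ with slope at most $1/t$. Hence
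$$
t\,\D_\omega(f,f)\le\D_\omega(u,f)=\lambda\sum_xm(x)\omega(x)g(x)f(x)\le k~.
$$
On pairs with neither configuration in $U$ we have $c_{\omega^*}\le c_\omega$. The remaining pairs carry a total ideal flux of at most $\sum_{\phi(x)\in U}m(x)\omega^*(x)=Rp(U)$. So $\D_{\omega^*}(f,f)\le k/t+Rp(U)$, and eq.~(\ref{T}) yields
$$
\pi\{u\ge t\}\le T\Big[\frac{k}{Rt}+p(U)\Big]~.
$$
Let $\bar g(\phi)$ be the $m$-average of $g$ over bin $\phi$. Put $b=\bar g$ outside $U$ and $b=0$ on $U$, and define the shortfall as $\eta=\sum_\phi p(1-b)$. We have $\eta\le\sum_x\pi u+p(U)$. Integrating the tail bound over $\varepsilon/12\le t\le1$ gives
\begin{equation}\label{short}
\eta\le\frac\varepsilon{12}+\frac{Tk}{R}\ln\frac{12}\varepsilon+2T\,p(U)~.
\end{equation}
The excursions therefore cover the ideal ensemble as soon as interruptions and underweighted bins are both rare.

The update of $\alpha$ enforces these two conditions. We attach an index $i$ to the quantities above when $\omega=\omega_i$, and write $\langle\cdot\rangle$ for the expectation averaged over $i=1,\ldots,I$. Given the past, iteration $i$ is a draw of $\phi$ with probability $\theta p(\phi)$. By eqs.~(\ref{par}) and (\ref{visits}), it is an interruption in $\phi\ne0$ with probability
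\begin{equation}\label{int}
\frac{\theta}{2A^2}\,p(\phi)\,\bar g_i(\phi)\,\frac{\omega_i(\phi)}{\omega^*(\phi)}~,\qquad\text{where}\quad\frac{\omega_i}{\omega^*}=\frac{A\Gamma}{G_i}~.
\end{equation}
Let $e_i^*(\phi)$ be the mark of the model $\Gamma_*$, and put $q_i=\sum_\phi p\,e_i^*$. Assumption (c) has two consequences for $\phi\neq0$.

If $e_i^*<1$, then $G_i\le\Gamma_*\le A\Gamma$, so $\omega_i\ge\omega^*$. It follows that $p(U_i)\le q_i$.

If $e_i^*>0$, then $G_i\ge\Gamma_*\ge\Gamma/A$, so the probability (\ref{int}) is at most $\theta p(\phi)/2$. The mark collected by $\Gamma_*$ in iteration $i$ thus has conditional mean $\theta q_i$ from draws, and at most $\theta q_i/2$ from interruptions.

For $0\le e\le1$, concavity gives $\ln(1+e)\ge e\ln2$ and $\ln(1-e/2)\ge-e\ln2$. The $\alpha$-probability of $\Gamma_*$ starts at no less than $e^{-K}$ and never exceeds one. With $N_{\rm dr}$ draws and $N_{\rm int}$ interruptions, every history therefore obeys
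$$
\ln2\,\Big[\sum_{\rm draws}e_i^*(\xi)-\sum_{\rm interruptions}e_i^*(\xi)\Big]+\frac\delta2N_{\rm int}\le K+\delta N_{\rm dr}~.
$$
Here $\E N_{\rm dr}=J$ and $K\le\delta J$. Taking expectations, we get $\frac{\ln2}2J\langle q\rangle+\frac\delta2\E N_{\rm int}\le2\delta J$. Since $\E N_{\rm int}=(1-\theta)I\langle k\rangle$, this shows that
\begin{equation}\label{both}
\langle p(U)\rangle\le6\delta~,\qquad \E N_{\rm int}\le4J~,\qquad\langle k\rangle\le8A^2\lambda R~.
\end{equation}
Inserting these bounds in eq.~(\ref{short}), we obtain
\begin{equation}\label{eta}
\langle\eta\rangle\le\varepsilon/4~.
\end{equation}
An excursion has on average $k/\kappa$ visits, and at most one further step. The expected number of steps is thus at most $(1-\theta)I+4J/\kappa\le9J/\lambda$. There is one direct sample per iteration, and $I\le2J/\lambda$. This proves eq.~(\ref{cost}).

We turn to the estimate. Let $s_i^*$ be the value of $s_i$ for $\Gamma_*$. The $\beta$-probability of $\Gamma_*$ is multiplied by $1+\gamma z_i$, where $z_i=s_i^*(\xi)$ for a draw, $z_i=-v_i(\xi)s_i^*(\xi)$ for an interruption, and $z_i=0$ otherwise. As $|\gamma z_i|\le4A^2\gamma\le\frac12$, we may use $\ln(1+y)\ge y-y^2$. This gives $\sum_iz_i\le K/\gamma+\gamma\sum_iz_i^2$. By eq.~(\ref{both}), $\E\sum_iz_i^2\le J+64A^4J$, and hence
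\begin{equation}\label{reg}
\frac{\langle z\rangle}\theta\le\frac K{\gamma J}+65A^4\gamma\le\frac\varepsilon2~.
\end{equation}
Put $\rho=\Gamma/\hat\Gamma_i$ and $\rho_*=\Gamma/\Gamma_*$. By eq.~(\ref{int}), the conditional mean of $z_i$ is $\theta\sum_\phi p\,s_i^*(1-w)$, where
$$
w=\bar g_i\min\{2\omega_i/\omega^*,\rho\}~,\qquad\text{so that}\qquad b_i\min\{2,\rho\}\le w\le\rho~.
$$
The reference bin contributes zero, since $s_i^*(0)=0$. We claim that in every bin
\begin{equation}\label{sign}
s_i^*(1-w)\ge\min\{1,|\rho-1|\}-2|\rho_*-1|-2(1-b_i)~.
\end{equation}
If $\rho\le\rho_*$, then $1-w\ge1-\rho=|\rho-1|-2(\rho-1)_+$, which is at least the right side. If $\rho\ge\rho_*$, then
$$
w-1\ge\min\{2,\rho\}-1-2(1-b_i)=\min\{1,|\rho-1|\}-2(1-\rho)_+-2(1-b_i)~,
$$
which is again at least the right side. Now $s_i^*=1$ when $\rho<\rho_*$, and $s_i^*=-1$ when $\rho>\rho_*$. In a tie both bounds hold, and $s_i^*(1-w)$ is a convex combination of $1-w$ and $w-1$. This proves the claim. Summing it against $p$ gives
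$$
\langle\err(\hat\Gamma_i)\rangle\le\langle z\rangle/\theta+2\Delta+2\langle\eta\rangle~,
$$
and eq.~(\ref{acc}) follows from eqs.~(\ref{eta}) and (\ref{reg}).

For eq.~(\ref{Z}), split the sum in iteration $i$ into a part $Y_i$ from visits outside $U_i$ and a part $Y_i'$ from visits inside it. By eq.~(\ref{visits}) and $mF\le BZ\pi$, the conditional mean of $Y_i/[(1-\theta)Z]$ lies between $1-B\eta_i$ and $1$. That of $Y_i'/[(1-\theta)Z]$ is at most $Bp(U_i)\le B\eta_i$. These two effects contribute at most $2B\langle\eta\rangle\le B\varepsilon/2$ to the mean relative error.

It remains to bound the fluctuations of $\sum_iY_i$. Each visit adds at most $BZ/R$ to $Y_i$. At any visit, the expected number of visits from then on, including the present one, is at most $1/\kappa$. The number $\ell$ of visits in an excursion thus has $\E\ell^2\le2\E\ell/\kappa=2k_i/\kappa^2$. After subtraction of their conditional means the $Y_i$ are martingale differences, so their contribution to $\hat Z/Z$ has variance at most
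$$
\frac{2B^2\,\E N_{\rm int}}{[\kappa R(1-\theta)I]^2}\le\frac{128A^4B^2}{J}\le\frac{B^2\varepsilon^2}{4}~.
$$
Here we used $\kappa R(1-\theta)I\ge J/(4A^2)$ and $J\ge1040A^4/\varepsilon^2$. This completes the proof of Theorem~1.

As a first application, consider an entropy $S=\ln\Gamma$ which belongs to a known $D$-dimensional linear space $V$, with $|S|\le S_{\max}$. Let $L$ be such that $\|f\|_\infty\le L\sum_\phi p|f|$ for $f\in V$. We show that the method gives an estimate $\tilde S$ which is accurate in \emph{all} bins at once:
\begin{equation}\label{sup}
\E\min\{1,\|\tilde S-S\|_\infty\}\le21L\varepsilon~,\qquad\text{using}\quad K=D\ln(3+2S_{\max}/\varepsilon)~,\quad A=3~.
\end{equation}
Take as model entropies an $\varepsilon$-net, in the maximum norm, of $\{f\in V:f(0)=0,\ \|f\|_\infty\le S_{\max}\}$, with the uniform prior. A volume bound gives a net with at most $e^K$ elements, and $\Delta\le e^\varepsilon-1\le2\varepsilon$. Put $|f|_p=\sum_\phi p\min\{1,|f|\}$, which obeys the triangle inequality. Since $\min\{1,|\ln\rho|\}\le2\min\{1,|\rho-1|\}$, eq.~(\ref{acc}) gives $\E|\ln\hat\Gamma-S|_p\le10\varepsilon$. The net element $\tilde S$ nearest to $\ln\hat\Gamma$ in $|\cdot|_p$ then has $\E|\tilde S-S|_p\le21\varepsilon$. Finally, for $f\in V$ we have $|f|_p\ge\sum_\phi p|f|/\max\{1,\|f\|_\infty\}\ge\min\{1,\|f\|_\infty\}/L$, which proves eq.~(\ref{sup}).

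For example, let $\phi$ consist of $d\ge2$ variables with $N$ values each, and let $V$ contain all sums of functions of two of them. Then $D\le d^2N^2$. Suppose that at least half of $p$ is spread uniformly over the bins. The space $V$ is invariant under a transitive group of permutations of the bins. The squares of a basis which is orthonormal for the uniform distribution therefore sum to $D$ in every bin. By the Cauchy--Schwarz inequality, $\|f\|_\infty^2\le Dn^{-1}\sum_\phi f^2\le2D\|f\|_\infty\sum_\phi p|f|$, so we may take $L=2D$. All $N^d$ values of $\Gamma$ are then obtained from a number of steps which is polynomial in $d$, $N$, $T$, $\ln(2+S_{\max})$ and the inverse accuracy. Visiting every bin would take $N^d$ steps, and simulating the models one by one would take $e^K$ runs.

The tunneling time need not grow in proportion to the number of bins, because the other half of $p$ can form a path to the reference bin. Recall that for a reversible chain on a tree, the mean time to cross an edge equals the stationary mass behind the edge divided by the flux through it. Take the single-flip Metropolis walk on $\{0,1\}^d$, with the origin as reference. Let half of $p$ be uniform, and divide the other half equally among the Hamming shells. The flux between shells $j$ and $j+1$ is at least $\min\{j+1,d-j\}/[2d(d+1)]$, which gives $T=O(d^2\ln d)$.

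Theorem 1 counts MC steps, the measure of cost used in Ref.~\cite{borg}. It does not bound the arithmetic spent on the quantiles. For a general family, direct evaluation requires a pass over all models, and we have no fast procedure for the pair family above.

For hierarchical families the arithmetic is polynomial as well, by the recursion of context tree weighting \cite{ctw}. Arrange the bins $\phi\ne0$ as the leaves of a binary tree of depth $H$. A model cuts the tree into cells and assigns to each cell one of $M$ local formulas for $\Gamma$. In the prior, starting from the root, each internal node becomes a cell or is split with equal probability, and the formulas are chosen uniformly. A model with $\nu$ cells then has $K\le\nu\ln(4M)$. Every update depends on a model only through $\Gamma_a(\xi)$. For a node $r$ and a formula $j$, let $W_{rj}$ be the product of the unnormalized update factors from the bins below $r$. The partial normalizations obey
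$$
\Omega_r=\frac1{2M}\sum_jW_{rj}+\frac12\,\Omega_{r'}\Omega_{r''}~,
$$
where $r',r''$ are the children of $r$. At a leaf $\Omega_r=M^{-1}\sum_jW_{rj}$, and untouched nodes have $W=\Omega=1$. An update changes one root-to-leaf path. The probability of cell $r$ with formula $j$ is $W_{rj}/(2M\Omega_{\rm root})$, doubled at a leaf, times a factor $\Omega_{r'}/2$ for each node $r'$ branching off the path to $r$. A quantile is therefore found by sorting at most $(H+1)M$ values. The total running time is polynomial in $\nu$, $H$, $M$, $A$, $T$ and $1/\varepsilon$, for up to $2^H$ bins and without knowledge of the best cells.

We finally ask how much of Theorem 1 can be improved. Consider any scheme which knows $p$, $T$ and the family, but learns about the system only through its moves. It may store configurations and see their bins. At the cost of one step, it may request a proposal from any stored configuration. The masses are hidden. A move $x\to y$ is proposed with probability $Q(x,y)/m(x)$, where $Q$ is symmetric, and with the remaining probability the configuration is unchanged. The ideal chain accepts with probability $\min\{1,\omega^*(y)/\omega^*(x)\}$.

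\medskip
\noindent{\bf Theorem 2.} \emph{The following hold for suitable families of $2^d$ models, with $K=d\ln2$, $A=1$ and $\Delta=0$.}

\emph{(i) Let $d\ge2$, $T\ge6$ and $\varepsilon\le1/16$. Any scheme with $\E\,\err\le\varepsilon$ on all systems satisfying (a)--(c) needs at least $dT/(3072\,\varepsilon^2)$ steps on average for some system.}

\emph{(ii) Let $d\ge4$ be even, and replace (a) by one given initial configuration. Then $\E\,\err\le1/25$ can require more than $2^d/400$ steps on average, even though the ideal chain reaches the reference bin from every configuration in mean time $O(d^3)$.}
\medskip

For (i) we use Assouad's method \cite{tsy}. Put $\zeta=8\varepsilon$ and $\tau=2T/3$. The reference bin is one configuration $o$ of unit mass, with $p(0)=\frac12$. Bin $j=1,\ldots,d$ is one configuration $x_j$ of mass $(1+\sigma_j\zeta)/d$, with $p(j)=1/(2d)$. The signs $\sigma_j=\pm1$ label the models, and the only links are $Q(o,x_j)=1/(d\tau)$. The ideal chain returns from $x_j$ with probability at least $2/(3\tau)$ per step, so (b) holds.

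Only requests made at $x_j$ depend on $\sigma_j$. They are Bernoulli trials with parameter $1/[\tau(1\pm\zeta)]\le\frac12$. The relative entropy of one trial is bounded by its $\chi^2$ divergence, which is at most $8\zeta^2/\tau$. Choose the signs at random, and let $N_j$ be the mean number of requests at $x_j$. By convexity, the chain rule and Pinsker's inequality, the records for $\sigma_j=+1$ and $\sigma_j=-1$ have total variation distance at most $(8\zeta^2N_j/\tau)^{1/2}$. For any estimate, the truncated errors in bin $j$ under the two signs add up to at least $\zeta$. With $\bar N=\sum_jN_j$, we get
$$
\E\,\err\ge\frac\zeta4\Big[1-\Big(\frac{8\zeta^2\bar N}{d\tau}\Big)^{1/2}\Big]~.
$$
An error of at most $\varepsilon$ forces $\bar N\ge d\tau/(32\zeta^2)$, which is the bound in (i).

For (ii), the bins are $z\in\{0,1\}^d$, with $p(z)=2^{-d-1}$, together with a reference bin $\{o\}$. A model is labeled by a point $\sigma\in\{0,1\}^d$. Let $j=j(z)$ be the Hamming distance from $z$ to $\sigma$, and put $h=2d$. Bin $z$ contains a configuration $x_z$ of mass $1$ and a configuration $y_z$ of mass $2h^j-1$. The mass of $o$ is $2^{d+1}h^{d/2}$. (Dividing $m$ and $Q$ by this number restores $\Gamma(0)=1$.) For neighbors $z,z'$ with $j(z')=j+1$, the links are
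$$
Q(x_z,x_{z'})=\frac1{2d}~,\qquad Q(y_z,y_{z'})=\frac{h^j}{2d}~.
$$
In addition $Q(x_\sigma,y_\sigma)=\frac12$, and $Q(y_z,o)=h^{d/2}/2$ when $j=d/2$. At every configuration the links sum to at most its mass. Up to a common factor, the ideal weights are $h^{-j}$ in bin $z$ and $h^{-d/2}$ at $o$.

By symmetry, the ideal chain projects to a chain on a tree whose nodes are $o$, the $x$-shells and the $y$-shells. Let $n_j=\binom dj$. There are four kinds of edges on the way to $o$.

\begin{itemize}
\item From the $x$-shell $j\ge1$ to $j-1$, the mass behind the edge is at most $2n_jh^{-j}$, and the flux is $jn_jh^{-j}/(2d)$. The crossing time is at most $4d$.
\item From $x_\sigma$ to $y_\sigma$, the mass is at most $2$ and the flux is $\frac12$. The time is at most $4$.
\item From a $y$-shell $j\ne d/2$ towards the middle, the mass is at most $(d+2)n_j$ and the flux is at least $n_j/(4h)$. The time is at most $8d(d+2)$.
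\item From the middle $y$-shell to $o$, the mass is $2^{d+1}\le2(d+1)n_{d/2}$ and the flux is $n_{d/2}/2$. The time is at most $4(d+1)$.
\end{itemize}
Adding these times gives $O(d^3)$ from every starting point.

Now start at $x_{0\cdots0}$, choose $\sigma$ uniformly, and allow $2^{d-2}$ steps. Until $x_\sigma$ is reached, the run coincides with a run on the cube of $x$-configurations without an exit, which is independent of $\sigma$. That run sees at most $2^{d-2}+1$ configurations. Two different models differ by a factor of at least $h\ge4$ on at least half of the bins $z$. In such a bin, the truncated errors of any estimate under the two models add up to at least $\frac34$. Hence an estimate has $\err<3/32$ for at most one $\sigma$, and
$$
\E\,\err\ge\tfrac3{32}\big[1-(2^{d-2}+2)2^{-d}\big]\ge\tfrac{15}{256}>\tfrac1{20}~.
$$
A scheme with at most $2^d/400$ steps on average exceeds the allowance with probability at most $1/100$. Its error is therefore larger than $1/20-1/100=1/25$, which proves (ii).

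In summary, the number of MC steps needed to learn a generalized ensemble is governed by the description length of the density of states rather than by the number of bins, and only the ideal ensemble has to tunnel quickly. For bounded $A$ and $\varepsilon\ge1/T$, the cost (\ref{cost}) exceeds the lower bound by a factor $O(T\ln(2/\varepsilon))$. The dependence on $K$ is thus optimal, and the dependence on $\varepsilon$ is optimal up to a logarithm in this range. The guarantee offers no help where the ideal ensemble is itself slow. It remains open whether the second factor of $T$ can be removed, and which families beyond the hierarchical ones allow fast evaluation of the quantiles.

\begin{thebibliography}{99}
\bibitem{berg} B. A. Berg and T. Neuhaus, Phys. Rev. Lett. {\bf 68}, 9 (1992).
\bibitem{st} A. P. Lyubartsev {\it et al.}, J. Chem. Phys. {\bf 96}, 1776 (1992); E. Marinari and G. Parisi, Europhys. Lett. {\bf 19}, 451 (1992).
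\bibitem{borg} J. Borg, {\it New Monte Carlo Iteration Method for Generalized Ensembles}, arXiv preprint (February 2001); see also J. Ferkinghoff-Borg, Eur. Phys. J. B {\bf 29}, 481 (2002).
\bibitem{fs} A. M. Ferrenberg and R. H. Swendsen, Phys. Rev. Lett. {\bf 63}, 1195 (1989).
\bibitem{wl} F. Wang and D. P. Landau, Phys. Rev. Lett. {\bf 86}, 2050 (2001).
\bibitem{bayesge} J. Frellsen, O. Winther, Z. Ghahramani and J. Ferkinghoff-Borg, Proc. Mach. Learn. Res. {\bf 51}, 408 (2016).
\bibitem{ves} O. Valsson and M. Parrinello, Phys. Rev. Lett. {\bf 113}, 090601 (2014).
\bibitem{deep} L. Bonati, Y.-Y. Zhang and M. Parrinello, arXiv:1904.01305; J. Zhang, Y. I. Yang and F. No\'e, J. Phys. Chem. Lett. {\bf 10}, 5791 (2019).
\bibitem{asym} G. Fort, B. Jourdain, E. Kuhn, T. Leli\`evre and G. Stoltz, arXiv:1207.6880; H. Hult and G.-J. Wu, arXiv:2109.04265; V. Ehrlacher, T. Leli\`evre and P. Monmarch\'e, arXiv:2007.09941.
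\bibitem{mf} T. Leli\`evre, X. Lin and P. Monmarch\'e, arXiv:2501.17979; N. Blassel, L. Carillo, A. Coatantiec, J.-B. Himbert and T. Leli\`evre, arXiv:2612.26619.
\bibitem{lee} H. Lee, M. Santana-Gijzen and J. Weare, arXiv:2610.18717.
\bibitem{guo} H. Guo, H. Liu, X. Yang, Y. Yin and Y. Zhang, arXiv:2609.20337.
\bibitem{gt} C. J. Geyer and E. A. Thompson, J. Am. Stat. Assoc. {\bf 90}, 909 (1995).
\bibitem{ds} P. G. Doyle and J. L. Snell, {\it Random Walks and Electric Networks} (MAA, 1984).
\bibitem{mw} N. Littlestone and M. K. Warmuth, Inf. Comput. {\bf 108}, 212 (1994); N. Cesa-Bianchi, Y. Mansour and G. Stoltz, Mach. Learn. {\bf 66}, 321 (2007).
\bibitem{ucb} E. Kaufmann, O. Capp\'e and A. Garivier, Proc. Mach. Learn. Res. {\bf 22}, 592 (2012).
\bibitem{yat} Y. G. Yatracos, Ann. Stat. {\bf 13}, 768 (1985).
\bibitem{af} D. Aldous and J. A. Fill, {\it Reversible Markov Chains and Random Walks on Graphs} (2002), Chap.~3.
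\bibitem{ctw} F. M. J. Willems, Y. M. Shtarkov and T. J. Tjalkens, IEEE Trans. Inf. Theory {\bf 41}, 653 (1995).
\bibitem{tsy} A. B. Tsybakov, {\it Introduction to Nonparametric Estimation} (Springer, 2009), Chap.~2.
\end{thebibliography}

\end{document}
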